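\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\sT}{{\mathsf T}}
\newcommand{\Up}{\Upsilon}
\newcommand{\ir}{{}_ir}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title[Product solution to the reflection equation]
{Universal product solution to the reflection equation
associated with Onsager coideal subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{center}{\bf Abstract}\end{center}

We give an explicit formula for the $K$ matrix of the generalized $q$-Onsager
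coideal subalgebra of a quantum affine algebra. It holds in every finite dimensional
representation, for every affine type, and for all admissible boundary parameters,
scalar or operator valued. The formula is an ordered product of $q$-exponentials in
the real root vectors and a Gaussian in the imaginary ones. For untwisted types and
scalar parameters we deduce that the triangular factors are rational and that the
$K$ matrix is meromorphic. We also prove the conjecture of Kuniba, Okado and
Yoneyama on the limit $q\to0$.

\section{Introduction}

Integrable boundary conditions are described by $K$ matrices, the solutions to the
reflection equation \cite{Ch,Sk}. Many of them arise as intertwiners of coideal
subalgebras of quantum affine algebras. For the subalgebra of $U_q(A^{(1)}_{n-1})$
generated by $-e_i+q^2k_if_i+\frac{q}{1-q}k_i$, Kuniba, Okado and Yoneyama
\cite{KOY} computed the intertwiner in the symmetric tensor representations as a
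trace over a $q$-boson Fock space. Similar formulas are known for fundamental and
spin representations \cite{KP,KOY2}. For more general representations there are
a fusion procedure \cite{KOW} and an existence theorem \cite{AV}. The latter rests on the
quasi $K$ matrix of \cite{BW,BK}, which is defined recursively.
In this paper we compute the intertwiner in all representations at once.
The result has the following features.

First, it is explicit. For the subalgebra of \cite{KOY} and any finite dimensional
representation $\pi_z$ it reads $K(z)=\xi\,\pi_z(\Up)\,\xi$, where $\xi$ is
$q^{(\mu,\mu)/2}$ on vectors of weight $\mu$ and
\begin{gather*}
\Up=(G_0G_{-1}G_{-2}\cdots)\,
\exp\Bigl(\sum_{m\ge1}\sum_{i,j=1}^{n-1}\frac{\tilde C_{ij}(m)}{m}
\bigl(\eta_m+\tfrac12h_{i,m}\bigr)h_{j,m}\Bigr)\,(\cdots G_3G_2G_1),\\
G_k=\frac{1}{((q^{-1}-q)E_{\beta_k};q)_\infty},\qquad
\eta_m=\begin{cases}2+q^m+q^{-m}&(m\text{ odd}),\\0&(m\text{ even}).\end{cases}
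\end{gather*}
Here $E_{\beta_k}$ and $h_{i,m}$ are the real and imaginary root vectors, and
$\tilde C(m)$ is an inverse quantum Cartan matrix. In the symmetric tensor
representations this is, up to normalization, the Gauss decomposition of the trace
in \cite{KOY}.

Second, the formula extends to all affine types and all admissible boundary
parameters (Theorem \ref{th:main}). This includes the two free parameters at $n=2$,
which the trace formula of \cite{KOY} does not cover. The parameters may even be
the noncommuting generators of the generalized $q$-Onsager algebra \cite{BB}.
We thus obtain a boundary analogue of the product formula for the universal
$R$ matrix \cite{KT,Da}. Such a formula was asked for in \cite{BT,BG}.
In finite type, where there are no imaginary roots, the factorization of the quasi
$K$ matrix is due to Dobson and Kolb \cite{DK} and to Wang and Zhang \cite{WZ}.

Third, for untwisted types and scalar parameters the two infinite products can be
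summed to rational functions, and the middle factor is meromorphic
(Theorem \ref{th:fd}). A factorization with these properties was proposed by Appel,
Li, Prze\'zdziecki and Vlaar \cite[Sec.1.3]{ALPV}, who note that meromorphicity in
an arbitrary finite dimensional representation is open even for $\mathfrak{sl}_2$.
They construct an abelian $K$ matrix from the Drinfeld coproduct, as the expected
middle factor. For the $q$-Onsager algebra and a two dimensional representation,
a factorization is due to Baseilhac and Gainutdinov \cite[Th.4.13]{BG}.
Our results establish the proposal in the split case, for generic $q$.

Last, we show that the $K$ matrix tends at $q=0$ to $z^{-H}$, with $H$ the energy
function of crystals (Theorem \ref{th:cr}). This was conjectured in
\cite[Sec.4.1]{KOY} for symmetric tensors. Our proof covers all
Kirillov-Reshetikhin modules of $U_q(A^{(1)}_{n-1})$.

Section \ref{sec:u} collects the known facts that we use.
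Section \ref{sec:k} sets up the intertwining relation, and Section \ref{sec:p}
solves it. Section \ref{sec:f} treats finite dimensional representations and
Section \ref{sec:c} the limit $q\to0$. Section \ref{sec:s} is a summary.
The ground field $\F$ is algebraically closed of characteristic $0$, and $q\in\F$
is transcendental over $\Q$. We write
\[
(x;q)_m=\prod_{k=0}^{m-1}(1-xq^k),\qquad
\frac1{(x;q)_\infty}=\sum_{m\ge0}\frac{x^m}{(q;q)_m}.
\]

\section{$U_q$ and relevant root vectors}\label{sec:u}

\subsection{$U_q$ and its positive part}
Let $(a_{ij})_{i,j\in I}$ be an affine Cartan matrix, with $I=\{0\}\cup I_0$
numbered as in \cite{BN}. Thus $\alpha_0$ has coefficient $1$ in the null root
$\delta$. We scale the invariant form so that the $(\alpha_i,\alpha_i)/2$ are
coprime positive integers, and set
\[
q_i=q^{(\alpha_i,\alpha_i)/2},\qquad c_i=q_i-q_i^{-1},\qquad
[m]_i=(q_i^m-q_i^{-m})/c_i,\qquad \kappa_i=q_i^2/c_i .
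\]
The quantum affine algebra $U_q$ has generators $e_i,f_i,k_i^{\pm1}$ with the usual
relations, among them $k_ie_jk_i^{-1}=q_i^{a_{ij}}e_j$ and
$[e_i,f_j]=\delta_{ij}(k_i-k_i^{-1})/c_i$. As in \cite{KOY} we take
\[
\Delta e_i=1\otimes e_i+e_i\otimes k_i,\quad
\Delta f_i=f_i\otimes1+k_i^{-1}\otimes f_i,\quad
S(e_i)=-e_ik_i^{-1},\quad S(f_i)=-k_if_i .
\]
The following facts are in \cite[Chs.1,3,33,37,38]{L}.

Let $\mathcal F$ be the free algebra on the $e_i$, and let $x\mapsto x^*$ reverse
words. Let $r(x)=\sum x_{(1)}\otimes x_{(2)}$ be the coassociative algebra map with
$r(e_i)=e_i\otimes1+1\otimes e_i$, for the product
$(x\otimes y)(x'\otimes y')=q^{(\wt y,\wt x')}xx'\otimes yy'$.
There is a symmetric $*$-invariant form on $\mathcal F$ with $(1,1)=1$,
$(e_i,e_j)=\delta_{ij}q_i/c_i$ and $(x,yy')=\sum(x_{(1)},y)(x_{(2)},y')$.
Define $r_i$ and $\ir$ by
\[
r_i(e_j)=\delta_{ij},\qquad r_i(xy)=x\,r_i(y)+q^{(\alpha_i,\wt y)}r_i(x)\,y,\qquad
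\ir(x)=r_i(x^*)^* .
\]
Then $(x,ye_i)=(e_i,e_i)(r_ix,y)$ and $(x,e_iy)=(e_i,e_i)(\ir x,y)$.

For $i\ne j$ put $N=-a_{ij}$, $u_0=e_j$ and $u_{m+1}=e_iu_m-q_i^{2m-N}u_me_i$.
By induction,
\begin{equation}\label{um}
r_i(u_m)=0,\qquad \ir(u_m)=\lambda_mu_{m-1},\qquad
\lambda_m=\frac{(1-q_i^{2m})(1-q_i^{2(m-1-N)})}{1-q_i^2}.
\end{equation}
The $u_{N+1}$ are the Serre elements. They generate the radical $J$ of the form,
and $\mathcal F/J$ is the subalgebra $U^+\subset U_q$ generated by the $e_i$.
All the above maps descend to $U^+$, and
\begin{equation}\label{comm}
c_i\,[x,f_i]=r_i(x)k_i-k_i^{-1}\,\ir(x)\qquad(x\in U^+).
\end{equation}

Lusztig's automorphism $T_i=T''_{i,1}$ satisfies
\[
T_i(e_i)=-f_ik_i,\quad T_i(f_i)=-k_i^{-1}e_i,\quad T_i(k_i)=k_i^{-1},\quad
T_i(e_j)=u_N/[N]_i! .
\]
It maps $\ker\ir$ isometrically onto $\ker r_i=U^+\cap T_i(U^+)$, with inverse
$y\mapsto T_i(y^*)^*$. Moreover $U^+=\bigoplus_m(\ker r_i)e_i^m$ and
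\begin{equation}\label{orth1}
(ye_i^m,y'e_i^{m'})=(y,y')(e_i^m,e_i^{m'})\qquad(y,y'\in\ker r_i).
\end{equation}

\subsection{Root vectors}
Let $\hgt$ be the linear function with $\hgt\alpha_i=1$ $(i\in I_0)$ and
$\hgt\delta=0$. We call it the height. Take the periodic sequence $(i_k)_{k\in\Z}$
of \cite[Sec.3]{BN}, all of whose finite segments are reduced words, and set
\[
E_{\beta_k}=T_{i_0}^{-1}\cdots T_{i_{k+1}}^{-1}(e_{i_k})\quad(k\le0),\qquad
E_{\beta_k}=T_{i_1}\cdots T_{i_{k-1}}(e_{i_k})\quad(k>0).
\]
The weights $\beta_k$ with $k\le0$ (resp.\ $k>0$) are the positive real roots of
positive (resp.\ negative) height, and $E_{\alpha_i}=e_i$.
For $i\in I_0$ let $d_i>0$ be minimal such that $d_i\delta-\alpha_i$ is a root. Put
\[
x_{i,m}=E_{md_i\delta-\alpha_i},\qquad
\psi_{i,m}=x_{i,m}e_i-q_i^{-2}e_ix_{i,m}\qquad(m\ge1).
\]
We use the PBW theorem in the following form; see \cite[Sec.3]{BN},
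\cite[Sec.1]{BCP} and \cite[40.2]{L}.
\begin{itemize}
\item[(P1)] The monomials $E_{\beta_0}^{m_0}E_{\beta_{-1}}^{m_{-1}}\cdots$ and
$\cdots E_{\beta_2}^{m_2}E_{\beta_1}^{m_1}$ are bases of subalgebras $U_>$ and
$U_<$. The $\psi_{i,m}$ freely generate a commutative algebra $P$.
Multiplication $U_>\otimes P\otimes U_<\to U^+$ is bijective, and $U_>P$ is a
subalgebra.
\item[(P2)] For all $k\ge0$, the maps $T_{i_k}^{-1}\cdots T_{i_1}^{-1}$ and
$T_{i_{-k}}\cdots T_{i_0}$ send $U_>P$ and $PU_<$, respectively, into $U^+$.
\item[(P3)] For $p\in P$ put
$E(\mathbf m,p)=E_{\beta_0}^{m_0}E_{\beta_{-1}}^{m_{-1}}\cdots p\cdots
E_{\beta_2}^{m_2}E_{\beta_1}^{m_1}$. Then
$(E(\mathbf m,p),E(\mathbf m',p'))=(p,p')\prod_k(e_{i_k}^{m_k},e_{i_k}^{m'_k})$.
\end{itemize}

In the untwisted case $d_i=1$. There we also set $x_{i,0}=-k_i^{-1}f_i$ and
\[
\phi_i(u)=1+c_i\sum_{m\ge1}\psi_{i,m}u^m=\exp\sum_{m\ge1}h_{i,m}\frac{u^m}m,\qquad
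C_{ij}(m)=\epsilon_{ij}^m(q_i^{ma_{ij}}-q_i^{-ma_{ij}}),
\]
where $i,j\in I_0$, $\epsilon_{ii}=1$, and $\epsilon_{ij}=-1$ for $i\neq j$.
Two of the Drinfeld relations \cite{Be} read
\begin{gather}
[h_{i,m},x_{j,l}]=-C_{ij}(m)\,x_{j,l+m}\qquad(m\ge1,\ l\ge0),\label{dr1}\\
x_{i,l}x_{i,m+1}-q_i^2x_{i,m+1}x_{i,l}
+x_{i,m}x_{i,l+1}-q_i^2x_{i,l+1}x_{i,m}=0\qquad(l,m\ge0).\label{dr2}
\end{gather}

\section{Coideal subalgebras and $K$ matrix}\label{sec:k}

Let $\A\ne0$ be a unital $\F$-algebra and $s=(s_i)\in\A^I$. Consider
\[
b_i=-e_i+q_i^2k_if_i+q_is_ik_i\in\A\otimes U_q .
\]
We have $\Delta b_i=b_i\otimes k_i+1\otimes(-e_i+q_i^2k_if_i)$. Hence for scalar
$s$, meaning $\A=\F$, the $b_i$ generate a right coideal subalgebra.
The one in \cite{KOY} is the case of type $A^{(1)}_{n-1}$ and $s=s^\circ$, where
$s_i^\circ=1/(1-q_i)$.

Let $(\pi,V)$ be a finite dimensional representation, always of type $1$.
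Define $(\pi_z,V_z)$ by multiplying $\pi(e_0)$ by $z$ and $\pi(f_0)$ by $z^{-1}$.
Let $\tau$ be the anti-automorphism exchanging $e_i$ with $f_i$ and fixing $k_i$,
and put $\omega=\tau S$. A {\em $K$ matrix} is a solution to
\begin{equation}\label{int}
K(z)\,\pi_z(b_i)=\pi_z(\omega(b_i))\,K(z)\qquad(i\in I).
\end{equation}
It maps $V_z$ to $V^\omega_{z^{-1}}$, where $V^\omega=(\pi\circ\omega,V)$.
A {\em contravariant form} on $V$ is a nondegenerate bilinear form with
$(xv,w)=(v,\tau(x)w)$. It identifies $V^\omega$ with the antipode dual $V^*$.
The symmetric tensor representation with the basis $v_\alpha$ of \cite{KOY} has the form
$(v_\alpha,v_\gamma)=\delta_{\alpha\gamma}\prod_i[\alpha_i]!$, and then
(\ref{int}) is the intertwining relation of \cite{KOY}.

Let $\xi$ act as $q^{(\mu,\mu)/2}$ on vectors of weight $\mu$. On $V_z$ we have
$\xi e_i\xi^{-1}=q_ie_ik_i$ and $\xi f_i\xi^{-1}=q_if_ik_i^{-1}$.
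Since $\omega(b_i)=k_i^{-1}f_i-e_i+q_is_ik_i^{-1}$, this gives
$\xi b_i\xi^{-1}=q_iB_i$ and $\xi^{-1}\omega(b_i)\xi=q_iB'_i$, where
\[
B_i=f_i+(s_i-e_i)k_i,\qquad B_i'=f_i+k_i^{-1}(s_i-e_i).
\]
We therefore look for $\Up\in\prod_\nu\A\otimes U^+_\nu$, with constant term $1$,
such that $\Up B_i=B_i'\Up$ for all $i$. Given such an element,
\begin{equation}\label{K}
K(z)=\xi\,\pi_z(\Up)\,\xi\ \in(\A\otimes\operatorname{End}V)[[z]]
\end{equation}
is an invertible solution to (\ref{int}). By (\ref{comm}), the relation
$\Up B_i=B_i'\Up$ is equivalent to
\begin{equation}\label{rU}
r_i\Up=c_i\,\Up\,(e_i-s_i),\qquad \ir\Up=c_i\,(e_i-s_i)\,\Up .
\end{equation}

Up to conventions, $\Up$ is the quasi $K$ matrix. The next two statements are a
version of its description by star products, due to Kolb and Yakimov \cite{KY}.
We include the short proofs. Define a linear map $W=W_s:\mathcal F\to\A$ by
\begin{equation}\label{W}
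W(1)=1,\qquad W(xe_i)=-q_iW(x)s_i+\kappa_iW(r_ix).
\end{equation}
For $y$ of weight $\sum\nu_i\alpha_i$ put
$\langle x,y\rangle=\prod_i(-q_i)^{\nu_i}(x,y^*)$.

\begin{lemma}\label{le:wick}
$W(x)W(y)=\sum\langle x_{(2)},y_{(1)}\rangle\,W(x_{(1)}y_{(2)})$ for all
$x,y\in\mathcal F$.
\end{lemma}

\begin{proof}
Put $\partial_yx=\sum x_{(1)}\langle x_{(2)},y\rangle$ and
$x\star y=\sum(\partial_{y_{(1)}}x)\,y_{(2)}$. Then
$\partial_i:=\partial_{e_i}=-\kappa_ir_i$ and $x\star e_i=xe_i+\partial_ix$.
So (\ref{W}) says $W(x\star e_i)=W(x)W(e_i)$.
Coassociativity gives $\partial_{ye_i}=\partial_i\partial_y$ and
$r\partial_i=(1\otimes\partial_i)r$. It follows that $(x\star y)\star e_i$ and
$x\star(y\star e_i)$ both equal
\[
\sum(\partial_{y_{(1)}}x)\,y_{(2)}e_i+(\partial_{y_{(1)}}x)\,\partial_iy_{(2)}
+q^{(\alpha_i,\wt y_{(2)})}(\partial_i\partial_{y_{(1)}}x)\,y_{(2)} .
\]
Thus the claim $W(x\star y)=W(x)W(y)$ passes from $y$ to $y\star e_i$.
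Since $y\star e_i$ is $ye_i$ plus terms of lower degree, induction completes the proof.
\end{proof}

The case $x=e_i$ is the mirror image of (\ref{W}):
\begin{equation}\label{Wl}
W(e_iy)=-q_is_iW(y)+\kappa_iW(\ir y).
\end{equation}
We call $s$ {\em admissible} if $W$ kills the Serre elements. These conditions are
the relations of the generalized $q$-Onsager algebra. For instance, for $a_{ij}=-1$ one gets
$s_i^2s_j-[2]_is_is_js_i+s_js_i^2=-q_i^{-1}s_j$.

\begin{proposition}\label{pr:ex}
The first equations in (\ref{rU}), for $i\in I$, have a solution with constant term
$1$ if and only if $s$ is admissible. The solution $\Up=\Up_s$ is determined by
$(\Up,x)=W(x)$, and it satisfies the second equations as well.
\end{proposition}

\begin{proof}
By adjointness, the two equations in (\ref{rU}) say that $(\Up,\cdot\,)$ obeys
(\ref{W}) and (\ref{Wl}), respectively. It remains to see that $W(J)=0$ for
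admissible $s$. The ideal $J$ is stable under $r_i$ and $\ir$. It is spanned by the
Serre elements and by $xe_i$, $e_ix$ with $x\in J$. Now use (\ref{W}), (\ref{Wl})
and induction on the degree.
\end{proof}

\begin{example}\label{ex:s}
For scalar $s$, equations (\ref{um}), (\ref{W}) and (\ref{Wl}) give
\[
W(u_{m+1})=-q_is_i(1-q_i^{2m-N})W(u_m)+\kappa_i\lambda_mW(u_{m-1}).
\]
For $s=s^\circ$ the solution is
$W(u_m)=c_i^{-m}(q_i^{-N};q_i)_m(-q_i;q_i)_mW(e_j)$.
For $N=2$ and any $s_i$ one finds $W(u_2)=[2]_iW(e_j)$ and $W(u_3)=0$.
Hence $s^\circ$ and $0$ are admissible in every type, and so is every scalar pair
$(s_0,s_1)$ in type $A_1^{(1)}$. In these three cases $W(T_ie_j)=W(e_j)$ for
$i\ne j$.
\end{example}

\section{Product construction}\label{sec:p}

For $t\in\A$ define a power series $\Psi_i(t;x)$ in $x$, with constant term $1$, by
\begin{equation}\label{Psi}
\Psi_i(t;q_i^2x)=\bigl(1+q_ic_i^2\,x(x-t)\bigr)\Psi_i(t;x).
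\end{equation}
Its coefficients are polynomials in $t$. If $(1-q_i^2)t=a+q_i/a$, then
\[
\Psi_i(t;x)=\frac1{(-ac_ix;q_i^2)_\infty(-a^{-1}q_ic_ix;q_i^2)_\infty},
\quad\text{so that}\quad
\Psi_i(s_i^\circ;x)=\frac1{(-c_ix;q_i)_\infty}.
\]
A subscript $+$ will denote the part of nonzero weight. Let $\cH$ be the orthogonal
complement of $(P_+)^2$ in $P_+$.

\begin{theorem}\label{th:main}
Let the affine type be arbitrary and let $s\in\A^I$ be admissible. Put
\[
s_{\beta_k}=-q_{i_k}^{-1}W(E_{\beta_k}),\qquad
G_k=\Psi_{i_k}(s_{\beta_k};E_{\beta_k})\qquad(k\in\Z).
\]
Then the form is nondegenerate on $\cH$, the elements of $W(\cH)$ commute with each
other, and $\Up=\Up_>\Up_0\Up_<$ with
\[
\Up_>=G_0G_{-1}G_{-2}\cdots,\quad
\Up_0=\exp\sum_a\bigl(W(h_a)+\tfrac12h_a\bigr)h^a,\quad
\Up_<=\cdots G_3G_2G_1 .
\]
Here $\{h_a\}$ and $\{h^a\}$ are dual homogeneous bases of $\cH$.
In the three cases of Example \ref{ex:s} one has $s_{\beta_k}=s_{i_k}$.
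\end{theorem}

In the untwisted case the middle factor can be written out completely.

\begin{theorem}\label{th:im}
In the untwisted case $C(m)$ has an inverse $\tilde C(m)$, and
\begin{equation}\label{U0}
\Up_0=\exp\sum_{m\ge1}\sum_{i,j\in I_0}\frac{\tilde C_{ij}(m)}m
\bigl(\eta_{i,m}+\tfrac12h_{i,m}\bigr)h_{j,m}.
\end{equation}
The coefficients $\eta_{i,m}\in\A$ are given by
\begin{equation}\label{eta}
\exp\sum_{m\ge1}\eta_{i,m}\frac{u^m}m
=\Bigl(\frac{1-q_i^2u^2}{1-q_i^{-2}u^2}\Bigr)^{1/2}w_i(u),\qquad
w_i(u)=1+c_i\sum_{m\ge1}w_{i,m}u^m,
\end{equation}
where, with $t_l=s_{l\delta-\alpha_i}$ and with the last bracket present only for
even $m$,
\begin{equation}\label{wim}
w_{i,m}=q_i^2t_ms_i-s_it_m+(q_i^4-1)\!\!\sum_{1\le l<m/2}\!\!q_i^{2l-2}t_{m-l}t_l
+\bigl[q_i^{m-1}(1+c_it_{m/2}^2)\bigr].
\end{equation}
\end{theorem}

\subsection{Real roots}
The following lemma is a form of the relative braid group symmetry
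\cite{BaK,WZ,Z}. We prove it directly for arbitrary admissible $s$.

\begin{lemma}\label{le:br}
Let $s$ be admissible and $i\in I$. Define $s'=\sT_is$ by $s_i'=s_i$ and
$s_j'=-q_j^{-1}W(T_ie_j)$ for $j\ne i$, and put $\Psi=\Psi_i(s_i;e_i)$.
Then $s'$ is admissible, $r_i(\Up_s\Psi^{-1})=0$, and
\[
\Up_s\Psi^{-1}=T_i(\Psi^{-1}\Up_{s'}).
\]
The map $\sT_i$ is a bijection of the set of admissible families. Its inverse is
defined in the same way with $T_i^{-1}$ in place of $T_i$.
\end{lemma}

\begin{proof}
Write $\Psi^{[a]}=\Psi_i(s_i;q_i^ae_i)$ and $Y=\Up_s\Psi^{-1}$.
Equation (\ref{Psi}) means $r_i\Psi=\ir\Psi=c_i\Psi(e_i-s_i)$, that is,
$\Psi B_i=B_i'\Psi$. Comparing with (\ref{rU}), we see that $r_iY=0$ and that $Y$
commutes with $B_i'$. So $\tilde Y=T_i^{-1}Y$ is defined weight by weight.
It commutes with $B_i$ because $T_i(B_i)=B'_i$. Thus $\Psi\tilde Y$ satisfies
(\ref{rU}) for the index $i$.

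Let $j\ne i$ and $N=-a_{ij}$. We claim that
\begin{equation}\label{Tr}
T_i\,r_j\,T_i^{-1}y=\frac{q_i^N}{c_i^N[N]_i!}\;r_i^Nr_jy\qquad(y\in\ker r_i).
\end{equation}
The left side is defined and lies in $\ker r_i$, because $r_j$ commutes with $\ir$.
The right side lies in $\ker r_i$, because $r_i$ and $r_j$ obey the Serre relation.
For $y'\in\ker r_i$, the isometry property and the congruence
$T_ie_j\equiv e_i^Ne_j/[N]_i!$ modulo $U^+e_i$ give
\[
(T_ir_jT_i^{-1}y,y')=\frac{(y,\,y'\,T_ie_j)}{(e_j,e_j)}
=\frac{(e_i,e_i)^N}{[N]_i!}(r_i^Nr_jy,y').
\]
The form is nondegenerate on $\ker r_i$ by (\ref{orth1}), so (\ref{Tr}) follows.

From (\ref{rU}) we have $r_jY=c_jY\,\Psi(e_j-s_j)(\Psi^{[-N]})^{-1}$.
The Leibniz rule gives
$r_i((\Psi^{[a]})^{-1})=-c_iq_i^a(q_i^ae_i-s_i)(\Psi^{[a+2]})^{-1}$.
Together with (\ref{um}) this yields
\[
r_i\bigl(\Psi u_m(\Psi^{[2m-N]})^{-1}\bigr)
=c_iq_i^{2m-N}\,\Psi u_{m+1}(\Psi^{[2m+2-N]})^{-1}.
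\]
Since $u_{N+1}=0$ in $U^+$, we have $\Psi u_N=u_N\Psi^{[N]}$. Therefore
\[
r_i^N\bigl(\Psi e_j(\Psi^{[-N]})^{-1}\bigr)=c_i^Nq_i^{-N}u_N
=c_i^Nq_i^{-N}[N]_i!\;T_i(e_j).
\]
The other term $r_i^N(\Psi s_j(\Psi^{[-N]})^{-1})$ is a series in $e_i$.
It is killed by $r_i$, as $r_i^{N+1}r_jY=0$, so it is a constant in $\A$.
By (\ref{Tr}) we conclude that $r_j\tilde Y=c_j\tilde Y(e_j-t)$ for some $t\in\A$.
The constant term gives
$-q_jt=(\tilde Y,e_j)=(Y,T_ie_j)=(\Up_s,T_ie_j)$, so $t=s_j'$.
Since $r_j(\Psi\tilde Y)=\Psi r_j\tilde Y$, Proposition \ref{pr:ex} shows that $s'$
is admissible and $\Up_{s'}=\Psi\tilde Y$.

Applying $*$ and replacing $\A$ by $\A^{\rm op}$ exchanges the two equations in
(\ref{rU}), and exchanges $T_i$ with $T_i^{-1}$. This gives the mirror statement
$\Psi^{-1}\Up_s=T_i^{-1}(\Up_{s''}\Psi^{-1})$, where $s''$ is defined by means of
$T_i^{-1}$. As $\Up_s$ determines $s$, the maps $s\mapsto s'$ and $s\mapsto s''$
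are mutually inverse.
\end{proof}

By the lemma and (\ref{orth1}),
\[
W_s(ye_i^m)=W_{\sT_is}(T_i^{-1}y)\,(\Psi_i(s_i;e_i),e_i^m)\qquad(y\in\ker r_i).
\]
Define $s^{(k)}$ for $k\in\Z$ by $s^{(0)}=s$ and $s^{(k)}=\sT_{i_k}s^{(k-1)}$.
Put $\gamma_k(m)=(\Psi_{i_k}(s^{(k)}_{i_k};e_{i_k}),e_{i_k}^m)$.
For $x\in U_>P$, property (P2) allows us to iterate the last identity:
\[
W_s(xE_{\beta_k}^{m_k}\cdots E_{\beta_1}^{m_1})
=W_{s^{(k)}}(T_{i_k}^{-1}\cdots T_{i_1}^{-1}x)\,\gamma_k(m_k)\cdots\gamma_1(m_1).
\]
Taking all exponents zero shows that the first factor on the right is $W_s(x)$.
The mirror statement removes the factors in $U_>$ in the same way. Hence
\begin{equation}\label{fac}
W(E(\mathbf m,p))=\gamma_0(m_0)\gamma_{-1}(m_{-1})\cdots W(p)\cdots
\gamma_2(m_2)\gamma_1(m_1).
\end{equation}
The recursion (\ref{W}) in rank one gives $\gamma_k(1)=-q_{i_k}s^{(k)}_{i_k}$ and
$\gamma_k(2)=\gamma_k(1)^2+\kappa_{i_k}$. Thus
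\begin{equation}\label{sq}
s_{\beta_k}=s^{(k)}_{i_k},\qquad W(E_{\beta_k}^2)=W(E_{\beta_k})^2+\kappa_{i_k}.
\end{equation}
By (P3), equation (\ref{fac}) says that $\Up=\Up_>\Up_0\Up_<$, where $\Up_0$ is the
element of the completion of $\A\otimes P$ with $(\Up_0,p)=W(p)$ for $p\in P$.
In the cases of Example \ref{ex:s} we have $\sT_is=s$, so $s_{\beta_k}=s_{i_k}$.

\subsection{Imaginary roots}
To finish the proof of Theorem \ref{th:main} we must compute $\Up_0$.
By (P1) and (P3), the orthogonal complements of $PU_<$ and $U_<$ are the right
ideals $(U_>)_+U^+$ and $(U_>P)_+U^+$. That of $U_>P$ is the left ideal
$U^+(U_<)_+$. Dually,
\begin{equation}\label{cop}
r(P)\subset PU_<\otimes U_>P,\qquad r(U_<)\subset U_<\otimes U^+ .
\end{equation}
For $p\in P$, the first tensor factors of $r(p)$ thus have height $\le0$, and the
second ones have height $\ge0$. The terms where both heights vanish define an
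algebra map $P\to P\otimes P$ adjoint to the multiplication.
So $P$ is a connected graded Hopf algebra, commutative and cocommutative, whose space
of primitive elements is $\cH$. By the Milnor-Moore theorem, $P$ is the symmetric
algebra of $\cH$. In particular $P_+=\cH\oplus(P_+)^2$, and the form is
nondegenerate on $\cH$. Multiplication by $h\in\cH$ is adjoint to the derivation
$D_h$ of $P$ with $D_hh'=(h,h')$ for $h'\in\cH$.

\begin{lemma}\label{le:sign}
$\langle p,h\rangle=-(p,h)$ for all $p\in P$ and $h\in\cH$.
\end{lemma}

\begin{proof}
For $p',p''\in P_+$ we have $(p'p'',h^*)=\sum(p''^*,h_{(1)})(p'^*,h_{(2)})=0$, since
only terms of height zero contribute and $h$ is primitive. So both sides vanish on
$(P_+)^2$. We may assume that $p=\psi_{i,m}$ and that $h$ has the same weight.
Write $x=x_{i,m}$.

Because $U^+(U_<)_+$ is orthogonal to $P$, we have
\begin{equation}\label{pp}
(p'\psi_{i,l},p'')=(e_i,e_i)\,(p'x_{i,l},r_ip'')\qquad(p',p''\in P).
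\end{equation}
By (\ref{cop}) and its weight, $r_ih$ lies in $\sum_lPx_{i,l}$.
By (\ref{pp}) it is orthogonal to every $P_+x_{i,l}$.
Hence (P3) gives $r_ih=\lambda x$ for a scalar $\lambda$.

Next apply Lemma \ref{le:wick} to $W(x)W(x)$. By (\ref{cop}), a first tensor factor
of $r(x)$ is a scalar or has negative height. A second factor is accordingly a
multiple of $x$ or has height $\ge0$. Only two terms survive, and
$W(x)^2=W(x^2)+\langle x,x\rangle$. Comparison with (\ref{sq}) shows
$\langle x,x\rangle=-\kappa_i=-q_i(x,x)$.

Finally, $p^*=e_ix^*-q_i^{-2}x^*e_i$, and $e_iU^+$ is orthogonal to $P$. Therefore
\[
\langle p,h\rangle=(-q_i)(-q_i^{-2})(e_i,e_i)\,\lambda\langle x,x\rangle
=-\lambda(e_i,e_i)(x,x)=-(p,h),
\]
where the last step is (\ref{pp}).
\end{proof}

Apply Lemma \ref{le:wick} to $p\in P$ and $h\in\cH$. By (\ref{cop}) only the terms
of height zero contribute, so Lemma \ref{le:sign} gives
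\begin{equation}\label{gauss}
W(ph)=W(p)W(h)+W(D_hp).
\end{equation}
Taking $p\in\cH$ shows that the elements of $W(\cH)$ commute.
By adjointness, (\ref{gauss}) is the system $D_h\Up_0=\Up_0(W(h)+h)$, $h\in\cH$.
Its unique solution with constant term $1$ is the exponential in
Theorem \ref{th:main}. This completes the proof of that theorem.

\begin{proof}[Proof of Theorem \ref{th:im}]
Since $f_j=-k_jx_{j,0}$, relations (\ref{comm}) and (\ref{dr1}) give
$r_jh_{i,m}=c_jq_j^{-2}C_{ij}(m)x_{j,m}$. By (\ref{pp}) and (P3), it follows that
$h_{i,m}\in\cH$ and $(\psi_{j,m},h_{i,m})=C_{ij}(m)/c_j$.
We have $h_{j,m}\equiv mc_j\psi_{j,m}$ modulo $(P_+)^2$. So the $h_{i,m}$ form a
basis of $\cH$ with $(h_{i,m},h_{j,l})=\delta_{ml}\,mC_{ij}(m)$.
This proves (\ref{U0}) with $\eta_{i,m}=W(h_{i,m})$.
By (\ref{gauss}) we have $W(e^h)=e^{W(h)+(h,h)/2}$ as formal series.
This gives (\ref{eta}) with $w_{i,m}=W(\psi_{i,m})$.

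To compute $W(\psi_{i,m})$, write $x_l=x_{i,l}$ and
$A_l=x_lx_{m-l}-q_i^2x_{m-l}x_l$. Relation (\ref{dr2}) says $A_l=-A_{m-1-l}$, that is,
$A_l=q_i^2A_{l+1}+(q_i^4-1)x_{m-l-1}x_{l+1}$.
It also gives $A_{(m-1)/2}=0$ for odd $m$, and $A_{m/2-1}=q_ic_ix_{m/2}^2$ for even
$m$. Hence
\[
A_0=(q_i^4-1)\sum_{1\le l<m/2}q_i^{2l-2}x_{m-l}x_l+\bigl[c_iq_i^{m-1}x_{m/2}^2\bigr].
\]
From $[x_m,f_i]=q_i^{-4}A_0k_i$ and (\ref{comm}) we get
$\kappa_ir_ix_m=q_i^{-2}A_0$. So (\ref{W}) yields
\[
W(\psi_{i,m})=q_i^2t_ms_i+q_i^{-2}W(A_0)-q_i^{-2}W(e_ix_m).
\]
All monomials on the right are in PBW order. Evaluating them by (\ref{fac}) and
(\ref{sq}) gives (\ref{wim}).
\end{proof}

\subsection{Examples}
Suppose that $s$ is scalar, $t_l=a$ for odd $l$, and $t_l=s_i=b$ for even $l$.
Then (\ref{wim}) equals $ab((1+q_i^2)q_i^{m-1}-2)$ for odd $m$, and
$(a^2+b^2)(q_i^m-1)+q_i^{m-1}$ for even $m$. Summing,
\begin{equation}\label{wab}
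w_i(u)=\frac{(1-u^2)^2+q_ic_i^2\,u(a+bu)(b+au)}{(1-u^2)(1-q_i^2u^2)} .
\end{equation}

\begin{example}
In type $A_1^{(1)}$ with arbitrary $s_0,s_1\in\F$, we have
$G_k=\Psi_{i_k}(s_{i_k};E_{\beta_k})$ with $i_k\equiv k+1 \bmod 2$.
Formula (\ref{wab}) holds with $(a,b)=(s_0,s_1)$.
\end{example}

\begin{example}
For $s=s^\circ$ in any untwisted type, (\ref{wab}) becomes
\[
w_i(u)=\frac{(1+u)(1+q_i^{-1}u)}{(1-u)(1-q_iu)} .
\]
Thus $\eta_{i,m}=2+q_i^m+q_i^{-m}$ for odd $m$ and $\eta_{i,m}=0$ for even $m$.
This is the formula in the Introduction.
\end{example}

\section{Finite dimensional representations}\label{sec:f}

In this section the type is untwisted and $s$ is scalar and admissible.
Let $\sigma_i$ denote the simple reflections.

By (\ref{W}) and (\ref{Wl}) we have $W(x^*)=W(x)$, so $\sT_i^2s=s$.
Also $(\sT_is)_j$ is $s_j$ times a polynomial in $s_i$. It follows that
$(\sT_is)_j=\pm s_j$. The $\sT_i$ therefore permute a finite set containing $s$,
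and we can choose a common period $L$ of the sequences $(i_k)$ and $(s^{(k)})$.
By the construction of $(i_k)$, we may assume that $\sigma_{i_1}\cdots\sigma_{i_L}$
is a translation $\nu\mapsto\nu-M\hgt(\nu)\delta$ with $M>0$.
The $t_l$ in (\ref{wim}) are then periodic, so $w_i(u)$ is rational.

Put $T=T_{i_1}\cdots T_{i_L}$. On a finite dimensional module $V$, Lusztig's braid
operators give an invertible $\mathcal T$ with
$\pi(Tx)=\mathcal T\pi(x)\mathcal T^{-1}$ \cite[Ch.37]{L}.
Let $Y_d$ and $\Gamma_d$ be the parts of height $-d$ of $\pi_z(\Up_<)$ and
$\pi_z(G_L\cdots G_1)$. They vanish for large $d$, and $\Gamma_d$ is a polynomial
in $z$.

\begin{theorem}\label{th:fd}
Let $V$ be any finite dimensional module.
\begin{itemize}
\item[(i)] The operators $\pi_z(\Up_>)$ and $\pi_z(\Up_<)$ are rational in $z$.
The latter is the finite sum of the $Y_d$, where $Y_0=1$ and
\[
Y_d=(1-z^{Md}\Ad\mathcal T)^{-1}\sum_{0\le d'<d}
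z^{Md'}\,\mathcal TY_{d'}\mathcal T^{-1}\,\Gamma_{d-d'} .
\]
\item[(ii)] If $\F=\C$ and $|q|\ne1$, then $\pi_z(\Up_0)$ and $K(z)$ converge near
$z=0$ and extend meromorphically to $\C$.
\item[(iii)] If $V$ is irreducible, every solution to (\ref{int}) over $\F((z))$ is
a scalar multiple of (\ref{K}). Normalize $K(z)$ so that its diagonal entry at a
lowest weight vector $v$ is $1$. Then $K(z)$ is rational. If $V',v',K'$ are a second
set of such data, then on $V_x\otimes V'_y$
\[
K_1(x)R^\omega((xy)^{-1})K'_1(y)R(xy^{-1})
=R^{\omega\omega}(xy^{-1})K'_1(y)R^\omega((xy)^{-1})K_1(x).
\]
\end{itemize}
\end{theorem}

Here $K_1=K\otimes1$. The operators $R,R^\omega,R^{\omega\omega}$ are the
$U_q$-intertwiners exchanging two tensor factors, of which none, the first, or both
are twisted by $\omega$. Their entries between tensor products of $v$ and $v'$ are
normalized to $1$.

\begin{proof}
(i) Periodicity gives $\Up_<=T(\Up_<)\,G_L\cdots G_1$. For $x\in U_<$ of height $-d$
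we have $\pi_z(Tx)=z^{Md}\mathcal T\pi_z(x)\mathcal T^{-1}$.
Taking the part of height $-d$ gives the formula.
For $\Up_>$, argue in the same way with $\Up_>=G_0\cdots G_{1-L}\,T^{-1}(\Up_>)$.

(ii) Assume $|q|<1$; otherwise expand in $q^{-1}$ below.
Let $\Lambda$ be the ring of sequences $(a_m)_{m\ge1}$ that are finite $\Z$-linear
combinations of sequences $(\lambda^m)$, $\lambda\in\C$.
A sequence lies in $\Lambda$ if and only if $\exp\sum a_mu^m/m$ is rational.
In that case $(a_{2m})\equiv(a_m^2)$ modulo $2\Lambda$.
Write $w_i(u)=\exp\sum\vartheta_{i,m}u^m/m$, so that $(\vartheta_{i,m})\in\Lambda$.
Put $g_{i,m}=\sum_j\tilde C_{ij}(m)\pi(h_{j,m})$.
By (\ref{U0}) and (\ref{eta}), $\log\pi_z(\Up_0)$ equals
\begin{equation}\label{log}
\sum_m\frac{z^m}m\sum_i\vartheta_{i,m}g_{i,m}
+\sum_m\frac{z^{2m}}{2m}\Bigl(\sum_{i,j}C_{ij}(m)g_{i,m}g_{j,m}
-\sum_iC_{ii}(m)g_{i,2m}\Bigr).
\end{equation}

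By (\ref{dr1}), $x_{i,m+1}=-C_{ii}(1)^{-1}[h_{i,1},x_{i,m}]$. Hence
$\pi(\phi_i(u))$ is rational. We work on a joint generalized eigenspace of $\pi(P)$.
There $\pi(\phi_i(u))$ is a rational scalar times a unipotent factor, whose logarithm
is rational and nilpotent.
Next, $|(\alpha_i,\alpha_j)|<\frac12(\alpha_i,\alpha_i)+\frac12(\alpha_j,\alpha_j)$
for distinct $i,j\in I_0$. So $-(q_iq_j)^mC_{ij}(m)$ is $\delta_{ij}$ plus an integral
polynomial in $q^m$ and $(-q)^m$ without constant term.
Inverting by a truncated geometric series, we find for every $\varepsilon\in(0,1)$ that
\[
g_{i,m}=\mu_{i,m}+m\,n_{i,m}+O(\varepsilon^m).
\]
Here $(\mu_{i,m})\in\Lambda$, the $n_{i,m}$ are nilpotent elements of the image of
$P$, and $\sum_mn_{i,m}u^m$ is rational.

Insert this in (\ref{log}). All terms commute, and they are of three kinds.
The sequences $\vartheta$, $g$, $C$ grow at most at an exponential rate independent
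of $\varepsilon$. So the terms containing an error $O(\varepsilon^m)$ converge in a
disc whose radius tends to $\infty$ as $\varepsilon\to0$.
In the other terms containing some $n_{i,m}$, the factor $1/m$ cancels.
They add up to a nilpotent rational function, whose exponential is rational.
For the terms containing only $\mu$, the symmetry of $C(m)$ gives
\[
\sum_{i,j}C_{ij}(m)\mu_{i,m}\mu_{j,m}\equiv\sum_iC_{ii}(m)\mu_{i,m}^2
\equiv\sum_iC_{ii}(m)\mu_{i,2m}\pmod{2\Lambda}.
\]
So the bracket in (\ref{log}) lies in $2\Lambda$, and these terms also have a
rational exponential. Letting $\varepsilon\to0$ and using (i) proves (ii).

(iii) The module $V$ stays irreducible under the Borel subalgebra generated by the
$f_i$ and $k_i^{\pm1}$ \cite[Prop.3.5]{HJ}. The commutant of the $\pi(f_i)$ is graded
by weight, and the kernel of a homogeneous element is a Borel submodule.
An element of nonzero weight is nilpotent, hence zero. So this commutant is $\F$ by
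Schur's lemma.

Let $X$ commute with all $\pi_z(B_i)$. Put $z=t^{1-\hgt\alpha_0}$ and conjugate by
$t^{\hgt}$, so that $\pi_z(B_i)$ becomes $\pi(t^{-1}f_i+s_ik_i-te_ik_i)$.
The lowest coefficient of $X$ in $t$ commutes with the $\pi(f_i)$, so it is a scalar.
Subtracting it and repeating, we see that $X$ is a scalar. This proves uniqueness.
The diagonal entry of (\ref{K}) at $v$ is nonzero at $z=0$.
Rationality follows, since (\ref{int}) is a linear system over $\F(z)$.

For the reflection equation we follow \cite[Sec.3]{KOY}. Both sides are invertible and
intertwine the $\Delta b_i$. The module $V\otimes V'_{y/x}$ is irreducible for
transcendental $y/x$, so the previous paragraph shows that the two sides are
proportional. By weight conservation, the diagonal entry at $v\otimes v'$ is $1$ on
both sides.
\end{proof}

For irreducible $V$, the eigenvalues of the normalized middle factor are finite
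products. Indeed, by \cite[Th.4.1]{FM}, each joint eigenvalue $(\lambda_{i,m})$ of
the $\pi(h_{i,m})$ is reached from the highest one by finitely many steps
$\lambda_{i,m}\mapsto\lambda_{i,m}-C_{ij}(m)y^m$ with $j\in I_0$, $y\in\F^\times$.
By (\ref{U0}) and (\ref{eta}), such a step multiplies the value of $\pi_z(\Up_0)$ by
\begin{equation}\label{step}
\frac{1-q_j^{-2}z^2y^2}{(1-q_j^2z^2y^2)\,w_j(zy)\,\bar\phi_j(z^2y)} .
\end{equation}
Here $\bar\phi_j(u)=\exp\sum\lambda_{j,m}u^m/m$ is the rational function attached to
the eigenvalue before the step.

\begin{example}
Take $n=2$, $s=s^\circ$ and the symmetric tensors of degree $2$, with basis
$v_{20},v_{11},v_{02}$. The root vector $E_{m\delta+\alpha_1}$ acts on $v_{11}$ as
$(-z)^me_1$ and on $v_{02}$ as $(-q^{-2}z)^me_1$.
Write $K^\gamma_\alpha=(K(z)v_\alpha,v_\gamma)$, scaled so that $K^{02}_{02}=1$.
Summing the geometric series in $\Up_>$ gives
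\[
K^{11}_{02}=\frac{1+q}{z+q^2},\qquad K^{20}_{02}=\frac{(1+q)(1+q^2)}{(z+q)(z+q^2)} .
\]
Formula (\ref{step}) with $y=-q^{-2}$ gives
\[
K^{11}_{11}-K^{11}_{02}K^{02}_{11}=\frac{q(z^2-1)(z-q^3)}{(1+q^2)(z+q)(z+q^2)^2}.
\]
All three values agree with the trace formula of \cite{KOY}.
\end{example}

\section{$K$ matrix at $q=0$}\label{sec:c}

Now let the type be arbitrary and $s=s^\circ$. Let $V$ be defined over $\Q(q)$, with
a contravariant form and an upper crystal base $(\mathcal L,\mathcal B)$ \cite{Ka}.
Thus for each $i$ the lattice $\mathcal L$ has a basis that reduces to $\mathcal B$
and consists of strings of vectors $v_{a,b}$, with $a+b$ fixed along a string and
\[
e_iv_{a,b}=[b]_iv_{a+1,b-1},\qquad f_iv_{a,b}=[a]_iv_{a-1,b+1},\qquad
k_iv_{a,b}=q_i^{a-b}v_{a,b}.
\]
By the tensor product theorem, the same holds for $V\otimes V$. The operator
$\tilde e_i$ acts on the left factor of $\alpha\otimes\gamma$ if
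$\varepsilon_i(\alpha)>\varphi_i(\gamma)$, and on the right factor otherwise.
An {\em energy function} $H:\mathcal B\otimes\mathcal B\to\Z$ is one that changes
under $\tilde e_i$ by $\delta_{i0}$ in the first case and by $-\delta_{i0}$ in the
second. We assume that $\mathcal B\otimes\mathcal B$ is connected and carries such
an $H$. All Kirillov-Reshetikhin modules of $U_q(A^{(1)}_{n-1})$ satisfy these
assumptions \cite{KMN}.

\begin{theorem}\label{th:cr}
Equation (\ref{int}) has a nonzero solution over $\Q(q,z)$. Any such solution can be
scaled so that
\[
\lim_{q\to0}\,(K(z)v_\alpha,v_\gamma)=z^{-H(\alpha\otimes\gamma)}
\]
for all $v_\alpha,v_\gamma\in\mathcal L$ representing $\alpha,\gamma\in\mathcal B$.
\end{theorem}

\begin{proof}
The linear system (\ref{int}) has the nonzero solution (\ref{K}) over an extension
field, hence also one over $\Q(q,z)$. Define a functional on
$V_z\otimes V_{z^{-1}}$ by $\Phi(v\otimes w)=(K(z)v,w)$.
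Scale it so that on $\mathcal L\otimes\mathcal L$ it has a finite nonzero limit
$\bar\Phi$ at $q=0$. By (\ref{int}),
$\Phi(b_iv\otimes w)=\Phi(v\otimes S(b_i)w)$.
Since $S(b_i)k_i=e_i-q_i^2k_if_i+q_is_i$, we get $\Phi\circ\Delta b_i=q_is_i\Phi$.
For the values $\Phi_a=\Phi(v_{a,b})$ on a string in the tensor product, this reads
\[
-[b]_i\Phi_{a+1}+q_i^{a-b}[a]_i\Phi_{a-1}+\frac{q_i^{a-b+1}-q_i}{1-q_i}\,\Phi_a=0 .
\]
For $b\ge1$, multiply by $q_i^{b-1}$ and let $q\to0$. We obtain
$\bar\Phi_1=\bar\Phi_0$ if $a=0$, and $\bar\Phi_{a+1}=\bar\Phi_{a-1}$ if $a\ge1$.
So $\bar\Phi$ is constant along strings.
In $V_z\otimes V_{z^{-1}}$, the operator $\tilde e_0$ carries a factor $z$ when it
acts on the left and $z^{-1}$ when it acts on the right.
Hence $z^H\bar\Phi$ is constant on the connected crystal
$\mathcal B\otimes\mathcal B$. The constant is nonzero, and we divide by it.
\end{proof}

For symmetric tensors of $U_q(A^{(1)}_{n-1})$, the $v_\alpha$ of \cite{KOY} give an
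upper crystal base with $\varepsilon_i(\alpha)=\alpha_{i+1}$ and
$\varphi_i(\alpha)=\alpha_i$, indices being taken modulo $n$. Put
\[
Q_0(\gamma,\alpha)=\min_{1\le k\le n}\Sigma_k,\qquad
\Sigma_k=\sum_{j<k}\gamma_j+\sum_{j>k}\alpha_j .
\]
This is an energy function (cf.\ \cite{NY}), as we now check.
We have $\Sigma_i-\Sigma_{i+1}=\alpha_{i+1}-\gamma_i$.
If this is positive, $\tilde e_i$ lowers $\Sigma_i$ by $1$ and then adds
$\delta_{i0}$ to every $\Sigma_k$. Otherwise it raises $\Sigma_{i+1}$ by $1$ and then
subtracts $\delta_{i0}$ from every $\Sigma_k$. In both cases the first change does not
affect the minimum, as required.
The normalization in \cite{KOY} is $K(z)^\gamma_\alpha=1$ at
$\alpha=\gamma=(l,0,\dots,0)$, where $Q_0=0$. Therefore
\[
\lim_{q\to0}K(z)^\gamma_\alpha=z^{-Q_0(\gamma,\alpha)},
\]
which is the conjecture of \cite[Sec.4.1]{KOY}.

\section{Summary and outlook}\label{sec:s}

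Theorems \ref{th:main} and \ref{th:im} express the $K$ matrix of an Onsager coideal
subalgebra through root vectors, independently of the representation.
Theorem \ref{th:fd} describes its dependence on the spectral parameter, and
Theorem \ref{th:cr} its limit at $q=0$.

Some questions are not answered here. For twisted types we have given the middle
factor only in terms of dual bases, and have not proved the analogue of
Theorem \ref{th:fd}. We have not treated non-split coideal subalgebras, for which
the factorization is also proposed in \cite{ALPV}. Finally, our product runs over
roots, whereas the trace in \cite{KOY} is local along the Dynkin diagram.
A direct passage from one to the other might clarify the three dimensional
structure sought in \cite{KOY}.

\end{document}
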